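\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\newcommand{\hs}{\widehat\sigma}

\title{Spontaneous smooth phases in lozenge tilings with random doubly periodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth phases in tiling models are usually produced by imposing a periodic pattern on the weights. We show that they also form by themselves. We take independent Gamma weights of large period and let them interact with the tilings through the free energy at finitely many slopes. For arbitrarily weak noise and arbitrarily weak coupling, the limiting surface tension has a conical point at each of these slopes, rational or not, and at no other interior slope. We also find all ground states for one rational slope. They are given by elliptic functions. At the symmetric slope they are $3\times3$ periodic, and their spectral curves are the genus one curves that Kuijlaars used for hexagon tilings. The proofs use action variables and potential theory on Harnack curves of growing genus.
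\end{abstract}

\section{Introduction and statement of results}

We study lozenge tilings whose weights are themselves part of the statistical ensemble. Our aim is to show that a smooth phase then appears without being built into the model.

\subsection{Doubly periodic weights}

We give two types of lozenges the weight $1$. The third type has weights $w_{x,t}>0$, with period $L$ in both $x$ and $t$. The Kasteleyn operator is
\begin{equation}\label{K}
(\mathsf K\psi)(x,t)=\psi(x,t)+\psi(x+1,t)+w_{x,t}\,\psi(x,t+1).
\end{equation}
The weights with a fixed $t$ form a \emph{row}. The \emph{slope} $q=(q_1,q_2)$ of a tiling gives the densities of the lozenges that belong to the second and third terms in \eqref{K}. It lies in the triangle $\Delta$ with vertices $(0,0)$, $(1,0)$, $(0,1)$. We write $\Delta^\circ$ for the interior.

Kenyon, Okounkov and Sheffield \cite{KOS} found that periodic models have frozen, rough and smooth phases. Constant weights have no smooth phase. Detailed results on smooth regions are available for the Aztec diamond \cite{BB,CJ,DK}. For the hexagon, Kuijlaars \cite{Kui} selected a $3\times3$ periodic family with extra symmetries and analyzed its matrix valued orthogonal polynomials, and the tilings were then treated in \cite{HK}. In these works the weights are given in advance and the period is fixed.

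\subsection{The spectral curve and the surface tension}

Let $P(z,\lambda)$ be the determinant of $\mathsf K$ on functions with $\psi(x+L,t)=z\psi(x,t)$ and $\psi(x,t+L)=\lambda\psi(x,t)$. The \emph{amoeba} is the image of the spectral curve $P=0$ under
\[ B=L^{-1}(\log|z|,\log|\lambda|). \]
The free energy per site $R(B)$ is the average of $L^{-2}\log|P|$ over the torus $|z|=e^{LB_1}$, $|\lambda|=e^{LB_2}$. The surface tension is
\[ \sigma_w(q)=\sup_B\,(q\cdot B-R(B)),\qquad q\in\Delta . \]
Thus $-\sigma_w(q)$ is the free energy per site of the tilings with slope $q$. It does not change if $L$ is replaced by a multiple of $L$. If $\gamma(w)$ is the geometric mean of the weights, then
\[ \hs_w(q)=\sigma_w(q)+q_2\log\gamma(w) \]
vanishes at the vertices of $\Delta$.

The curve has one bounded oval, possibly reduced to a point, for each
\[ n\in\mathcal N=\Delta^\circ\cap L^{-1}\mathbb Z^2 . \]
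This oval bounds a hole in the amoeba, and we denote the area of the hole by $a_n$. The hole is the set of magnetic fields $B$ that produce the smooth phase of slope $n$. Its closure is the subdifferential $\partial\sigma_w(n)$. The Monge-Amp\`ere measure of the surface tension is \cite{KOS}
\begin{equation}\label{MA}
\MA(\sigma_w)=\pi^2\,dq+\sum_{n\in\mathcal N}a_n\delta_n\qquad\text{on }\Delta^\circ .
\end{equation}
So the smooth phases are the \emph{conical points} of the surface tension, by which we mean the points where the subdifferential has positive area.

\subsection{Spontaneous smooth phases}

Fix $\alpha>0$, a set $S=\{s^1,\dots,s^k\}\subset\Delta^\circ$, which may be empty, and couplings $\theta_1,\dots,\theta_k>0$. Choose $s^j_L\in\mathcal N$ with $s^j_L\to s^j$ as $L\to\infty$. We put
\begin{equation}\label{H}
H(w)=\sum_{x,t=1}^L\big(w_{x,t}-\alpha\log w_{x,t}\big)+L^2\sum_{j=1}^k\theta_j\,\sigma_w(s^j_L),
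\end{equation}
and we choose the weights from the probability measure
\begin{equation}\label{PL}
d\mathbb P_L(w)\ \propto\ e^{-H(w)}\prod_{x,t=1}^L\frac{dw_{x,t}}{w_{x,t}} .
\end{equation}
For $k=0$ the weights are independent Gamma variables with shape $\alpha$. In general, their law is biased by the $\theta_j$th power of the partition function per fundamental domain at slope $s^j_L$. The measure \eqref{PL} is invariant under all translations of the lattice.

The following is our main result.

\begin{theorem}\label{thm1}
For every choice of $\alpha$, $S$ and $\theta_1,\dots,\theta_k$ there is $c>0$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] For every $j$ and every $\delta>0$,
\[ \lim_{L\to\infty}\mathbb P_L\Big(\sum_{|n-s^j|<\delta}a_n\ge c\Big)=1 . \]
\item[\rm(b)] The random functions $\hs_w$ are tight for locally uniform convergence on $\Delta^\circ$. Let $\sigma$ be any subsequential limit in law. Then almost surely $\partial\sigma(s^j)$ has area at least $c$ for every $j$.
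\item[\rm(c)] Almost surely $\sigma$ is $C^\infty$ on $\Delta^\circ\setminus S$. On this set it satisfies
\begin{equation}\label{PDE}
\det D^2\sigma=\pi^2+\frac1u,\qquad \dv(A\nabla u)=0,
\end{equation}
where $A$ is the cofactor matrix of $D^2\sigma$ and $u$ is a positive function. The flux of $A\nabla u$ out of a small circle around $s^j$ is $\theta_j$.
\end{enumerate}
\end{theorem}

Hence the limiting free energy has a facet of slope $s^j$ for each $j$, and no other facet with slope in $\Delta^\circ$. Without coupling there is no such facet at all, so the transition takes place at coupling zero. This is true even for large $\alpha$, where the Gamma variables have very small relative fluctuations. The slopes may be irrational, which is impossible for any fixed period.

\begin{remark}
The theorem is an analogue of the Peierls instability, for a classical model in two dimensions at positive temperature. For fermions on a chain, the ground states were determined at half filling by Kennedy and Lieb \cite{KL}, and finite gap ground states at other fillings were found by Brazovskii, Dzyaloshinskii and Krichever \cite{BDK}. Ground states of the half filled quantum honeycomb are studied in \cite{FL,GRS}. The closest prediction for dimers is due to Wilkins and Powell \cite{WP}, who argued that an infinitesimal attraction locks two copies of the dimer model together. The special role of Gamma weights in dimer models was shown by Duits and Van Peski \cite{DVP}.
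\end{remark}

\begin{remark}
Theorem \ref{thm1} identifies the smooth phase through the free energy. We do not prove that a single oval carries the area in part (a), nor that correlations decay exponentially uniformly in $L$. The proof uses the Gamma distribution in an essential way.
\end{remark}

\subsection{Ground states}

For a single rational slope $s=(s_1,s_2)\in\Delta^\circ$ we can minimize \eqref{H} explicitly. For $\tau\in i\mathbb R^+$ let $\Theta(\eta)=\sum_{m\in\mathbb Z}e^{\pi i\tau m^2+2\pi i m\eta}$. We define
\begin{equation}\label{ell}
f_\tau(\eta)=\frac{\Theta(\eta+s_1)\,\Theta(\eta-s_1-s_2)}{\Theta(\eta)\,\Theta(\eta-s_2)},\qquad
w^{\tau,\xi}_{x,t}=f_\tau(\xi-s_2x+s_1t),\quad \xi\in\mathbb R,
\end{equation}
and $\mu(\tau)=\int_0^1f_\tau(\eta)\,d\eta$.

\begin{theorem}\label{thm2}
Let $s\in\Delta^\circ$ be rational.
\begin{enumerate}
\item[\rm(a)] Let $w$ be non-constant weights of any period, with arithmetic mean $\mu$ and geometric mean $\gamma$. There is $\tau$ with $\mu(\tau)=\mu/\gamma$, and
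\[ \sigma_w(s)\ge\sigma_{\gamma w^{\tau,0}}(s). \]
Equality holds if and only if $w=\gamma w^{\tau,\xi}$ for some $\xi$.
\item[\rm(b)] Suppose $k=1$ and $s^1_L=s\in\mathcal N$. For all $\alpha,\theta_1>0$, every minimizer of \eqref{H} is a multiple of some $w^{\tau,\xi}$. In particular, it is not constant.
\item[\rm(c)] For $s=(\frac13,\frac13)$, the multiples of the weights \eqref{ell} are exactly the non-constant positive functions of $t-x$ modulo $3$. If $L=3$ and $\gamma=1$, then their spectral curve is
\begin{equation}\label{cubic}
(1+z+\lambda)^3=27(1+\beta)z\lambda,\qquad \beta=\mu^3-1>0 .
\end{equation}
\end{enumerate}
\end{theorem}

After the change $\lambda\mapsto-\lambda$, the curves \eqref{cubic} are those of \cite[Lemma 2.1]{Kui}. They were chosen there for their symmetry. Theorem \ref{thm2} shows that they solve an extremal problem among weights of all periods.

\subsection{Overview}

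In Section \ref{sec2} we set up potential theory on the spectral curve, with estimates that do not depend on the genus. Theorem \ref{thm2} follows from a maximum principle in Section \ref{sec3}. In Section \ref{sec4} we show that the areas $a_n$ are action variables, and we obtain their exact joint law. We derive \eqref{PDE} in Section \ref{sec5}. In Section \ref{sec6} we prove that a solution of \eqref{PDE} can carry a positive flux out of a point only if that point is conical.

Constants $c,C>0$ may change from line to line. They never depend on $L$.

\section{Potential theory on the spectral curve}\label{sec2}

\subsection{Harnack curves}

We use the following results of \cite{KO,KOS}. They hold for arbitrary positive weights of period $L$ on all three types of lozenges.

\begin{itemize}
\item[(H1)] The spectral curve is an irreducible Harnack curve of degree $L$. Its non-real points form two conjugate halves. On one half $\mathcal D$, the slope map $q=\nabla R\circ B$ is a diffeomorphism onto $\Delta^\circ\setminus\mathcal N$. Up to signs and additive constants, it is given by $(\arg\lambda,\arg z)/(\pi L)$. It sends the $n$th bounded oval to $n$.
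\item[(H2)] The $3L$ \emph{boundary points}, where $z$ or $\lambda$ is $0$ or $\infty$, are on the unbounded oval. They are given by the alternating products of the weights along the zig-zag paths, and they determine $\sigma_w$ on $\partial\Delta$. For fixed boundary points, which may coincide, the areas $(a_n)\in[0,\infty)^{\mathcal N}$ are global coordinates on the set of Harnack curves. The coordinates are smooth where all $a_n>0$.
\item[(H3)] The spectral transform is a proper bijection. It maps weights modulo gauge to triples that consist of a Harnack curve, an ordering of its boundary points, and one point on each bounded oval.
\end{itemize}

Let $A$ be the cofactor matrix of $D^2\sigma_w$. It is locally integrable on $\Delta^\circ$ and divergence free, and $\det A=\pi^2$. We call a continuous function $f$ on an open subset of $\Delta^\circ$ \emph{harmonic} if its pullback to $\mathcal D$ is harmonic and has zero flux around each bounded oval in its domain. By (H1), this means that $f$ has locally finite energy and
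\[ \int A\nabla f\cdot\nabla\psi\,dq=0 \]
for all test functions $\psi$. Affine functions are harmonic, and the maximum principle holds.

We denote by $G(p,q)=G(q,p)\ge0$ the Green's function for this notion of harmonicity. It vanishes on the unbounded oval, and
\[ \int A\nabla G(p,\cdot)\cdot\nabla\psi\,dq=\psi(p). \]
It is bounded if $p\in\mathcal N$ and $a_p>0$.

\subsection{A trace formula}

Let $m(w)$ be the geometric mean of the $L$ row averages $L^{-1}\sum_xw_{x,t}$, and put
\[ \Lambda(w)=\log\frac{m(w)}{\gamma(w)}\ge0 . \]
Multiplying a row by a constant amounts to a gauge transformation and a shift of $B_2$. It changes neither $\Lambda$ nor $\hs_w$. The next lemma shows that $\Lambda$ depends on the spectral curve only. We write $\sigma_{\mathbf 1}$ for the surface tension of the constant weights $1$.

\begin{lemma}\label{trace}
We have $-1-q_2\Lambda\le\hs_w(q)\le0$ on $\Delta$. In addition,
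\begin{equation}\label{edge}
\hs_w(q)=\sigma_{\mathbf 1}(q)-q_2\Lambda(w)+o(q_2)\qquad\text{as }q_2\to0,
\end{equation}
locally uniformly for $q_1\in(0,1)$.
\end{lemma}

\begin{proof}
The upper bound holds by convexity. For the rest we may assume that all row averages are $1$, so that $\hs_w=\sigma_w-q_2\Lambda$.

On a torus, the lozenges of the third type determine a tiling up to at most two choices per row. Hence $R(0)\le L^{-2}\sum\log(1+w_{x,t})\le\log2$, which gives $\sigma_w\ge-1$.

Let $z_*=(-1)^L$. At $\lambda=0$ the operator $\mathsf K$ consists of $L$ equal blocks with determinant $\pm(z-z_*)$. At $z=z_*$ the adjugate of such a block is $\pm\big((-1)^{x-x'}\big)_{x,x'}$, which has rank one. The coefficient of $\lambda$ in $P$ is, up to sign, the trace of the product over $t$ of the adjugate times $\operatorname{diag}(w_{\cdot,t})$. Therefore
\begin{equation}\label{Plam}
P(z,0)=\pm(z-z_*)^L,\qquad \partial_\lambda P(z_*,0)=\pm\prod_t\sum_xw_{x,t},
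\end{equation}
with signs that do not depend on $w$. Thus $p_*=(z_*,0)$ is a smooth point of the curve and the only point with $\lambda=0$. Near $p_*$ we have $\lambda=\pm L^{-L}(z-z_*)^L(1+o(1))$.

The limit in \eqref{edge} corresponds to a non-tangential approach to $p_*$. Since the leading term of $\lambda$ does not depend on $w$, it follows from (H1) and $\partial_2\sigma_w=B_2$ that $\partial_2\sigma_w-\partial_2\sigma_{\mathbf 1}\to0$. Both surface tensions vanish at $q_2=0$, and \eqref{edge} follows by integration.
\end{proof}

On $\mathcal D$, the functions $p\mapsto G(p,q)$ and $p\mapsto p_2$ vanish on the real arc through $p_*$. The second one has a non-zero normal derivative there. We can therefore define the Poisson kernel
\[ \Pi(q)=\lim_{p_2\to0}\frac{G(p,q)}{p_2},\qquad p_1=\tfrac12 . \]
It is a non-negative harmonic function on $\Delta^\circ$.

\subsection{Estimates that are uniform in the genus}

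The following Harnack inequality uses a device that is familiar for non-uniformly elliptic equations in the plane, see e.g.\ \cite{BS}. It applies to $\sigma=\sigma_w$, and also to any smooth convex $\sigma$ with $\det D^2\sigma\ge\pi^2$.

\begin{lemma}\label{harnack}
Let $E$ be an ellipse. Suppose that on the concentric ellipse $3E$ the function $\sigma$ differs from an affine function by at most $M|E|$. If $f>0$ solves $\dv(A\nabla f)=0$ in $3E$, then $\sup_Ef\le C(M)\inf_Ef$.
\end{lemma}

\begin{proof}
After an area preserving affine map, $E$ is a disk of radius $r$. Let $T=\operatorname{tr}A=\operatorname{tr}D^2\sigma$. Integration against a cutoff function gives $\int_{2E}T\le CMr^2$. Let $\chi$ be a cutoff function in $2E$ that equals $1$ on $\frac32E$. Testing the equation with $\chi^2/f$, we find for $g=\log f$ that
\[ \int_{\frac32E}A\nabla g\cdot\nabla g\le4\int A\nabla\chi\cdot\nabla\chi\le CM . \]
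The smallest eigenvalue of $A$ is at least $\pi^2/T$. So $\int_{\frac32E}|\nabla g|\le CMr$ by the Cauchy-Schwarz inequality. Then $\osc g\le CM$ on some concentric circle with radius between $r$ and $\frac32r$, and the maximum principle gives the lemma.
\end{proof}

\begin{lemma}\label{green}
Suppose $\Lambda\le M$. Let $K\subset\Delta^\circ$ be compact and $\delta>0$. Then, with $C=C(M,K,\delta)$,
\[ \sum_na_nG(p,n)\le C,\qquad \sum_{n\in K}a_n\le C,\qquad G(p,q)\le Cp_2,\qquad \Pi(q)\le C, \]
for $p\in\Delta^\circ$ and $q\in K$, where in the third bound we assume $|p-q|\ge\delta$.
\end{lemma}

\begin{proof}
Away from $\mathcal N$ we have $\dv(A\nabla\sigma_w)=2\pi^2$. The flux of $A\nabla\sigma_w$ out of $n$ is $\oint(B_1dB_2-B_2dB_1)=2a_n$. Since $\hs_w\le0$, the maximum principle gives
\[ 2\pi^2\int G(p,q)\,dq+2\sum_na_nG(p,n)\le-\hs_w(p)\le1+M . \]
This contains the first bound. The second holds because a bounded convex function has a locally bounded gradient.

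Lemma \ref{harnack} and the displayed inequality give $G(p,q)\le C$ for $q\in K$ and $|p-q|\ge\delta$. Take $\rho>0$ such that $q_2\ge2\rho$ on $K$. Comparison with the harmonic function $Cp_2/\rho$ in the region $p_2<\rho$ yields the last two bounds.
\end{proof}

\begin{lemma}\label{var}
If the boundary points are fixed and all areas are positive, then
\[ \frac{\partial\hs_w(p)}{\partial a_n}=-G(p,n),\qquad \frac{\partial\Lambda}{\partial a_n}=\Pi(n). \]
\end{lemma}

\begin{proof}
A variation with fixed boundary points has the form $\dot P=z\lambda Q$ with $\deg Q\le L-3$. By the residue theorem, the average of $\dot P/P$ over a torus is a constant times the imaginary part of an integral of the real holomorphic differential $Q\,dz/\partial_\lambda P$. The integral runs from the unbounded oval to the point of $\mathcal D$ on that torus, see \cite{KO}. Thus $\dot R$ is harmonic on $\mathcal D$ in the usual sense, zero on the unbounded oval, and constant on each bounded oval. The same is true for $\dot\sigma_w=-\dot R$.

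Take a small disk around $n$. The area of its image under $\partial\sigma_w$ is $\frac12\oint(B_1dB_2-B_2dB_1)$. The variation of this area is $\dot a_n$ by \eqref{MA}, and it also equals $\oint(\dot B_1dB_2-\dot B_2dB_1)$, which is the flux of $A\nabla\dot\sigma_w$. This proves the first formula.

For the second formula, integrate the first one along a segment in $a_n$, divide by $p_2$ and let $p_2\to0$. Then use \eqref{edge}, Lemma \ref{green} and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{A comparison principle}

\begin{definition}
Periodic weights $v$ are a \emph{crystal} with slope $s$ if all row averages are equal, the spectral curve has only three distinct boundary points, and the amoeba has exactly one hole, which has slope $s$.
\end{definition}

\begin{proposition}\label{comp}
Let $v$ be a crystal with slope $s$, and let $w$ be periodic with $\Lambda(w)\le\Lambda(v)$. Then either $\hs_w(s)>\hs_v(s)$, or $\hs_w\equiv\hs_v$.
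\end{proposition}

\begin{proof}
Let $A$ be the cofactor matrix of $D^2\sigma_v$. Since $\sqrt{\det}$ is concave on positive matrices, any mollification $\widetilde\sigma$ of $\sigma_w$ has $\det D^2\widetilde\sigma\ge\pi^2$. The inequality between the arithmetic and geometric means gives
\[ \operatorname{tr}(AD^2\widetilde\sigma)\ge2\pi^2=\operatorname{tr}(AD^2\sigma_v). \]
Hence $F=\hs_w-\hs_v$ pulls back to a bounded subharmonic function on the half $\mathcal D$ of the curve of $v$. The nodes are removable singularities, and after filling them in, $\mathcal D$ is an annulus. The three arcs of the unbounded oval correspond to the vertices of $\Delta$, so $F$ vanishes on them.

Suppose $F(s)\le0$. Then $F\le0$. If $F\not\equiv0$, then Hopf's lemma gives $F\le-cq_2$ along the inner normal at $p_*$. But $F/q_2\to\Lambda(v)-\Lambda(w)\ge0$ there by \eqref{edge}, which is a contradiction.
\end{proof}

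\subsection{The elliptic weights}

The weights \eqref{ell} are a special case of Fock's weights \cite{BCT,Fock}. We check directly that they are crystals. Take $L$ with $Ls\in\mathbb Z^2$.

The function $f_\tau$ is elliptic with two simple poles. With $\zeta=\Theta'/\Theta$ it therefore has the form $f_\tau(\eta)=\mu(\tau)+\mathrm{const}\cdot(\zeta(\eta)-\zeta(\eta-s_2))$. So every row average is $\mu(\tau)$. The product over $t$ telescopes, and the geometric mean is $1$.

Let $\vartheta$ be the odd Jacobi theta function with zeros at $\mathbb Z+\tau\mathbb Z$. Put $b=1-s_1-s_2$, $d=1-s_1$, $\eta=\xi-s_2x+s_1t$, and
\[ Z=-\frac{\vartheta(d)\,\vartheta(p-b)}{\vartheta(b)\,\vartheta(p-d)},\qquad
Y=\frac{\vartheta(d-b)\,\vartheta(p)}{\vartheta(b)\,\vartheta(p-d)},\qquad
\psi(x,t)=\frac{\Theta(p+\eta)}{\Theta(\eta)}Z^xY^t . \]
Then $(\mathsf K\psi)/\psi$ is an elliptic function of $p\in\mathbb C$. It has at most simple poles, at $d$ and at $\frac{1+\tau}2-\eta$, and it vanishes at $0$ and $b$. These points violate Abel's condition, since $\eta$ is real. Hence $\mathsf K\psi=0$.

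Thus $(z,\lambda)=(Z^L,Y^L)$ parametrizes the spectral curve, and it does so birationally because $Z^L$ has degree $L$. The curve has genus one and three boundary points $p=0,b,d$. On the annulus $0<\im p<|\tau|/2$ the slope map is harmonic and has a single-valued conjugate. It takes the values $(0,0)$, $(0,1)$, $(1,0)$ on $(0,b)$, $(b,d)$, $(d,1)$. Its value on the bounded oval is the average of these boundary values, which is $s$. So $w^{\tau,\xi}$ is a crystal with slope $s$, and $\Lambda=\log\mu(\tau)$.

\subsection{Conclusion of the proof}

(a) Clearly $\mu(\tau)\to1$ as $|\tau|\to\infty$. As $\tau\to0$ we have $|\tau|\log\Theta(\eta)\to-\pi\operatorname{dist}(\eta,\mathbb Z)^2$. So $|\tau|\log f_\tau$ tends uniformly to a function that has mean zero and is not identically zero. Hence $\mu(\tau)\to\infty$, and $\mu(\tau)$ takes every value in $(1,\infty)$.

We have $\Lambda(w)\le\log(\mu/\gamma)$, with equality if and only if the row averages are equal. Proposition \ref{comp} gives the inequality in (a), and it shows that all $w^{\tau,\xi}$ with the same $\tau$ have the same surface tension.

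Suppose that equality holds, and pass to a common period. Then $w$ and $\gamma w^{\tau,0}$ have the same surface tension. So they have the same $\Lambda$ by \eqref{edge}, and the same curve by (H1). The point on the bounded oval in (H3) is the zero of a shifted theta function, and it runs through the whole oval as $\xi$ varies. Hence $w$ is gauge equivalent to some $\gamma w^{\tau,\xi}$. A gauge transformation that preserves the form \eqref{K} only rescales the rows. All row averages of both weightings are $\mu$, so the weightings are equal.

(b) Minimizers exist, since $H\to\infty$ if a weight tends to $0$ or $\infty$. In view of (a), we only have to exclude constant weights. Let $v$ be a multiple of $w^{\tau,0}$. Compared with the constant weights that have the same arithmetic mean, $H/L^2$ changes by
\[ (\alpha+\theta_1s_2)\Lambda(v)-\theta_1\epsilon,\qquad\text{where }\epsilon=\sigma_{\mathbf 1}(s)-\hs_v(s)>0 . \]
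As in the proof of Proposition \ref{comp}, the function $\sigma_{\mathbf 1}-\hs_v$ is subharmonic on the annulus. So it is at most $2\epsilon\im p/|\tau|$. For $|\tau|\ge2$ the function $q_2$ dominates the harmonic measure of $(b,d)+\mathbb Z$ in the strip $0<\im p<1$. Hence $q_2\ge c\im p$ near $p=0$, with $c$ independent of $\tau$. Now \eqref{edge} gives $\Lambda(v)\le C\epsilon/|\tau|$, and the change is negative for large $|\tau|$.

(c) The weights \eqref{ell} depend on $t-x$ modulo $3$ only. Conversely, take such weights with $\gamma=1$. By (H2) their boundary points are those of the constant weights, so $\pm P=(1+z+\lambda)^3-Qz\lambda$ for some $Q$. We get $Q=(3\mu)^3$ from \eqref{Plam} and the value $Q=27$ for constant weights. If the weights are not constant, then $Q>27$, the cubic is smooth, and the weights are a crystal. Proposition \ref{comp}, applied in both directions, shows that equality holds in (a). \qed

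\section{The joint law of the areas}\label{sec4}

Consider positive weights on all edges of the honeycomb graph on the $L\times L$ torus. Modulo gauge and magnetic field, they are described by the face weights $X_f$, which are the alternating products around the faces. Fixing the ordered boundary points, up to a scaling of $z$ and $\lambda$, defines an affine subspace in the variables $\log X_f$. We call it a \emph{leaf}. The leaves are parallel, and they are the symplectic leaves of the constant Poisson bracket
\[ \{\log X_f,\log X_{f'}\}=\varepsilon_{ff'} \]
of Goncharov and Kenyon \cite{GK}. Here $\varepsilon_{ff'}$ alternates between $1$ and $-1$ as $f'$ runs through the six neighbors of $f$, and it is zero otherwise.

It is a classical principle that periods on the spectral curve are action variables. We need it in the following form.

\begin{lemma}\label{action}
The map $(a_n)_{n\in\mathcal N}$ sends Lebesgue measure on any leaf to a constant multiple of Lebesgue measure on $[0,\infty)^{\mathcal N}$.
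\end{lemma}

\begin{proof}
The map to boundary points and areas is continuous and proper by (H2) and (H3). So it is enough to treat leaves with distinct boundary points. Singular curves form a null set in the leaf, and we fix a smooth curve of genus $g=|\mathcal N|$.

Let $\omega_n$ be the holomorphic differentials that are normalized on the bounded ovals, and let $\boldsymbol\theta$ be the Riemann theta function. By \cite{BCT,Fock}, the points of the leaf with this curve are parametrized bijectively by $\mathbf t\in\mathbb R^g/\mathbb Z^g$. Up to gauge, the edge $e$ between the faces $f$ and $f'$ has the Kasteleyn weight
\begin{equation}\label{fock}
\mathsf K_e=\frac{E_e}{\boldsymbol\theta(\mathbf t+\mathbf d_f)\,\boldsymbol\theta(\mathbf t+\mathbf d_{f'})},
\end{equation}
where the prime form $E_e$ and the real vectors $\mathbf d_f$ do not depend on $\mathbf t$. Let $\mathsf g_e$ be the product of the explicit left and right null vectors of $\mathsf K$ at the two ends of $e$. It is a differential on the curve, and Fay's identity gives \cite{BCT}
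\begin{equation}\label{fay}
\mathsf K_e\mathsf g_e=\omega_e\pm\sum_n\big(h_n(f)-h_n(f')\big)\omega_n,\qquad h_n(f)=\frac{\partial}{\partial t_n}\log\boldsymbol\theta(\mathbf t+\mathbf d_f).
\end{equation}
Here $\omega_e$ has zero periods on the bounded ovals. Its only poles are simple, with residues $\pm1$, at the boundary points of the two zig-zag paths through $e$.

We sum \eqref{fay} over the edges that carry the multiplier $\lambda$. The terms with $h_n$ cancel and the sum is $\pm d\log z$. First order perturbation theory at fixed $z$ then gives
\[ \frac{\partial\log\lambda}{\partial\log\mathsf K_e}\,d\log z=\pm\mathsf K_e\mathsf g_e . \]
Since $L^2a_n=\pm\oint\log|\lambda|\,d\log z$ along the $n$th oval, it follows that
\[ \frac{\partial(L^2a_n)}{\partial\log\mathsf K_e}=\pm\big(h_n(f)-h_n(f')\big). \]
The sign is the same for all edges if $f$ is on the left of $e$, oriented from white to black. In other words, $\partial(L^2a_n)/\partial\log X_f=\pm h_n(f)$, up to a term that does not depend on $f$. Hence, by \eqref{fock},
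\[ \{\log X_f,L^2a_n\}=\pm\sum_{f'}\varepsilon_{ff'}h_n(f')=\pm\frac{\partial\log X_f}{\partial t_n}. \]
So the Hamiltonian vector field of $L^2a_n$ is $\pm\partial/\partial t_n$, and the Liouville measure is $\prod_nL^2\,da_n\,dt_n$. The Liouville measure is also a multiple of Lebesgue measure on the leaf, because the bracket is constant.
\end{proof}

We put $\kappa=\alpha+\sum_j\theta_j(s^j_L)_2$ and
\begin{equation}\label{E}
\mathcal E=\kappa\Lambda+\sum_j\theta_j\,\hs_w(s^j_L).
\end{equation}
By Lemma \ref{trace}, this is a function of the leaf and the areas.

\begin{proposition}\label{law}
\begin{enumerate}
\item[\rm(a)] Under $\mathbb P_L$, and conditionally on the leaf, the areas have a density proportional to $e^{-L^2\mathcal E}$ on $(0,\infty)^{\mathcal N}$.
\item[\rm(b)] We have $\partial\mathcal E/\partial a_n=u_L(n)$, where
\begin{equation}\label{uL}
u_L=\kappa\,\Pi-\sum_j\theta_j\,G(s^j_L,\cdot).
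\end{equation}
\item[\rm(c)] There is $M$ such that $\mathbb P_L(\Lambda>M)\le e^{-L^2}$ for all large $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $w_{x,t}=r_tw'_{x,t}$, where all row averages of $w'$ are $1$. Then $\log\gamma(w')=-\Lambda$ and
\[ \sigma_w(q)=\hs_w(q)+q_2\Lambda-\frac{q_2}L\sum_t\log r_t . \]
So $H$ is the sum of $L^2\mathcal E$ and a function of $r_1,\dots,r_L$. We integrate over the $r_t$. What remains is $e^{-L^2\mathcal E}$ times Lebesgue measure on the space of $\log w$ modulo row constants. This space is linearly isomorphic to the union of the leaves whose $L$ boundary points on $\lambda=0$ coincide. Now apply Lemma \ref{action}.

Part (b) is Lemma \ref{var}.

(c) By Lemma \ref{trace} we have $-C\le\mathcal E-\alpha\Lambda\le C\Lambda$. Also $\Lambda\le L^{-2}\sum(w_{x,t}-1-\log w_{x,t})$. For $k=0$ the terms of this sum are independent and have an exponential moment. So for $k=0$ the mean of $\Lambda$ is bounded, and $\Lambda>M$ has probability at most $e^{(C-cM)L^2}$. By Jensen's inequality, the law of $w'$ under $\mathbb P_L$ has density at most $e^{CL^2}$ with respect to its law for $k=0$. It remains to take $M$ large.
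\end{proof}

From now on $M$ is fixed. Part (c) and Lemma \ref{trace} give the tightness in Theorem \ref{thm1}(b), since uniformly bounded convex functions are locally uniformly Lipschitz.

\section{The limiting equations}\label{sec5}

\subsection{No concentration of area away from $S$}

\begin{lemma}\label{density}
For every compact $K\subset\Delta^\circ\setminus S$ there is $D$ such that, for every sufficiently small square $Q\subset K$,
\[ \lim_{L\to\infty}\mathbb P_L\Big(\sum_{n\in Q}a_n>D|Q|\Big)=0 . \]
\end{lemma}

\begin{proof}
We condition on the leaf and write $a=(y,b)$. Here $y\in(0,\infty)^k$ contains the areas at the points $s^j_L$, and $b$ contains the other areas. Fix a closed square $Q_0\subset\Delta^\circ$ that is disjoint from $K\cup S$. Let $\mathcal T$ be the linear map that multiplies $b_n$ by $\frac12$ for $n\in Q$, and by $1+\epsilon D|Q|$ for $n\in Q_0$. The small constant $\epsilon$ will not depend on $D$ or $Q$. Let $\mathcal B$ be the event that $\Lambda\le M$ and $\sum_Qa_n>D|Q|$.

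We claim that for each $(y,b)\in\mathcal B$ there is $y'$ with
\begin{equation}\label{move}
\mathcal E(y',\mathcal Tb)\le\mathcal E(y,b).
\end{equation}
Let $\varpi_j$ be harmonic away from the points $s^i_L$, with value $\delta_{ij}$ at $s^i_L$ and value zero on the unbounded oval. By the maximum principle, $G(p,\cdot)\ge\sum_jG(p,s^j_L)\varpi_j$, with equality if $p$ is one of the $s^i_L$. It follows that $\Pi_0=\Pi-\sum_j\Pi(s^j_L)\varpi_j$ is non-negative.

Move $b$ to $\mathcal Tb$ along a segment in unit time, and let $\dot y_j=-\sum_n\varpi_j(n)\dot b_n$. By Lemma \ref{var}, the values $\hs_w(s^j_L)$ stay fixed and
\[ \dot\Lambda=\sum_n\Pi_0(n)\,\dot b_n . \]
As long as $\Lambda\le M+1$, we can apply Lemma \ref{harnack} along chains of disks in $\Delta^\circ\setminus S$. It shows that each of the functions $f=\Pi_0,\varpi_1,\dots,\varpi_k$ satisfies $\sup f\le C\inf f$ on $K\cup Q_0$. The total area in $Q_0$ is bounded, by Lemma \ref{green}. Therefore
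\[ \sum_nf(n)\,\dot b_n\le D|Q|\,\big(-\tfrac12+C\epsilon\big)\inf_{K\cup Q_0}f\le0 \]
if $\epsilon$ is small. So the $y_j$ do not decrease and $\Lambda$ does not increase. The motion therefore continues up to time one, and \eqref{move} follows.

Next we increase $y'_j$ by an amount $\delta\le L^{-2}$. Let $\phi$ be the convex function whose graph is the pyramid over $\partial\Delta$ with apex at $s^j_L$ and Monge-Amp\`ere mass $\delta$. Then $\phi(q)\ge-C\sqrt\delta\,q_2$. Since $\MA(\hs_w+\phi)\ge\MA(\hs_w)+\MA(\phi)$, the comparison principle shows that the new surface tension lies between $\hs_w+\phi$ and $\hs_w$. By \eqref{edge}, $\Lambda$ and $\mathcal E$ increase by at most $C/L$.

It follows that for $(y,b)\in\mathcal B$,
\[ e^{-L^2\mathcal E(y,b)}\le L^{2k}e^{CL}\int e^{-L^2\mathcal E(y'',\mathcal Tb)}\,dy'' . \]
We integrate over $\mathcal B$, on which $y$ is bounded, and we obtain $\mathbb P_L(\mathcal B)\le e^{CL}/\det\mathcal T$. Finally,
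\[ L^{-2}\log\det\mathcal T\to|Q_0|\log(1+\epsilon D|Q|)-|Q|\log2 . \]
This is positive if $D=2/(\epsilon|Q_0|)$ and $Q$ is small. The lemma follows because of Proposition \ref{law}(c).
\end{proof}

Monge-Amp\`ere measures are weakly continuous under locally uniform convergence. So every subsequential limit $\sigma$ almost surely satisfies
\begin{equation}\label{pinch}
\pi^2\,dq\le\MA(\sigma)\le C_K\,dq\qquad\text{on compact sets }K\subset\Delta^\circ\setminus S,
\end{equation}
with deterministic constants $C_K$.

\subsection{Compactness and regularity}

We use standard facts about convex functions in the plane that satisfy \eqref{pinch}, see \cite{Caf,Fig}. Away from $S$ such a function is strictly convex and $C^1$. Let $\Sigma_h(p)$ be the set where $\sigma$ exceeds its tangent plane at $p$ by less than $h$. For $p$ in a compact set and $h$ small, $\Sigma_h(p)$ contains the disk of radius $ch$ around $p$. There is also an ellipse $E$ with center $p$ such that
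\begin{equation}\label{sections}
\Sigma_{ch}(p)\subset E,\qquad 3E\subset\Sigma_h(p),\qquad |E|\ge ch .
\end{equation}
If the density of $\MA(\sigma)$ is locally H\"older continuous, then so is $D^2\sigma$.

We write the second equation in \eqref{PDE}, together with the flux condition, in the weak form
\begin{equation}\label{weak}
\int u\,\operatorname{tr}(AD^2\psi)\,dq=\sum_j\theta_j\,\psi(s^j).
\end{equation}
Here $\psi\in C_c^\infty(\Delta^\circ)$ is constant near each $s^j$. For each such $\psi$, the pair $(\hs_w,u_L)$ satisfies \eqref{weak} when $L$ is large. This follows from \eqref{uL} by an integration by parts, as $A$ is divergence free.

\begin{lemma}\label{compact}
Let $\sigma_i\to\sigma$ locally uniformly, where $\sigma$ satisfies \eqref{pinch}. Suppose that on each compact subset of $\Delta^\circ\setminus S$, and for large $i$, Lemma \ref{harnack} applies to $\sigma_i$ and the functions $u_i$ are uniformly bounded solutions of $\dv(A_i\nabla u_i)=0$. Then $(u_i)$ is precompact for locally uniform convergence on $\Delta^\circ\setminus S$. Its limits satisfy local H\"older estimates that depend only on $\sigma$ and on the bounds for $u_i$. The identity \eqref{weak} passes to the limit.
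\end{lemma}

\begin{proof}
Fix $h$. For large $i$, and uniformly for $p$ in a compact set, $\sigma_i$ is within $2h$ of an affine function on $\Sigma_h(p)$. We apply Lemma \ref{harnack} in the ellipse from \eqref{sections} to $u_i-\inf_{\Sigma_h}u_i$ and to $\sup_{\Sigma_h}u_i-u_i$. This gives
\[ \osc_{\Sigma_{ch}(p)}u_i\le(1-c')\osc_{\Sigma_h(p)}u_i, \]
with $c'>0$ independent of $h$. By iteration, the upper limit in $i$ of the modulus of continuity of $u_i$ at distance $r$ is at most $Cr^\nu$, for some $\nu>0$. This proves the first two claims. The last one holds because $A_i\to A$ weakly as measures.
\end{proof}

\begin{lemma}\label{smooth}
Let $u$ be positive and locally H\"older continuous on $\Delta^\circ\setminus S$. Suppose that $\MA(\sigma)=(\pi^2+1/u)\,dq$ there, and that \eqref{weak} holds. Then $\sigma$ and $u$ are smooth on $\Delta^\circ\setminus S$, and they satisfy \eqref{PDE} with flux $\theta_j$ at $s^j$.
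\end{lemma}

\begin{proof}
The matrix $A$ is locally H\"older continuous and positive definite. On a small disk, let $\widetilde u$ be the solution of $\dv(A\nabla\widetilde u)=0$ with the boundary values of $u$. Then $\int(u-\widetilde u)\operatorname{tr}(AD^2\psi)=0$ for compactly supported $\psi$. Since $u-\widetilde u$ is continuous and zero on the boundary, a cutoff argument extends this to all $\psi$ that are $C^2$ on the closed disk and zero on its boundary. By Schauder theory, $\operatorname{tr}(AD^2\psi)$ can then be any smooth function. So $u=\widetilde u$, and $\nabla u$ is H\"older continuous. Smoothness follows by applying Schauder estimates to the two equations in turn.
\end{proof}

\subsection{Equipartition}

\begin{definition}
Let $\mathcal F$ be the class of pairs $(\sigma,u)$ with the following properties.
\begin{itemize}
\item $\sigma$ is convex on $\Delta^\circ$ and $|\sigma|\le1+M$.
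\item $\sigma$ and $u$ are smooth on $\Delta^\circ\setminus S$ and satisfy \eqref{PDE}, with flux $\theta_j$ at $s^j$.
\item $C_K^{-1}\le u\le C_K$ on compact sets $K\subset\Delta^\circ\setminus S$, and $u\le C$ on a fixed punctured neighborhood of $S$.
\end{itemize}
The constants are the deterministic ones that come out of the next proof.
\end{definition}

\begin{proposition}\label{limit}
For every subsequential limit $\sigma$ of $\hs_w$ there is almost surely a function $u$ with $(\sigma,u)\in\mathcal F$.
\end{proposition}

\begin{proof}
The function $u_L$ is determined by $\hs_w$. Suppose $\Lambda\le M+1$. Then by Lemma \ref{green}, $u_L$ is bounded on compact subsets of $\Delta^\circ\setminus S$, and $u_L\le\kappa\Pi\le C$ near $S$. We apply Lemma \ref{compact} in a Skorokhod representation. It shows that, along a further subsequence, $(\hs_w,u_L)$ converges in law to a pair $(\sigma,u_\infty)$ that satisfies \eqref{weak}. Define
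\[ u=\mathbb E[u_\infty\mid\sigma]. \]
The bounds and the H\"older estimates for $u_\infty$ depend only on $\sigma$, and \eqref{weak} is linear in $u$. So $u$ inherits all of these properties.

Take $\phi\in C_c(\Delta^\circ\setminus S)$ and consider the vector field $V=\sum_n\phi(n)\,a_n\,\partial/\partial a_n$. Let
\[ \Phi=\chi(\Lambda)\,F\big(\hs_w(p^1),\dots,\hs_w(p^l)\big). \]
Here $F$ is smooth, $p^1,\dots,p^l\in\Delta^\circ$, and $\chi$ is a smooth cutoff that equals $1$ on $[0,M]$ and vanishes beyond $M+1$. By Proposition \ref{law}, an integration by parts gives
\[ \mathbb E\Big[\Phi\cdot\Big(\sum_n\phi(n)\,a_nu_L(n)-\frac1{L^2}\sum_n\phi(n)\Big)\Big]=\frac1{L^2}\,\mathbb E[V\Phi]. \]
There are no boundary terms, because of the factors $a_n$ and $\chi$. Lemmas \ref{green} and \ref{var} show that $|V\Phi|\le C$, and that the integrand on the left is bounded.

The measures $\sum_na_n\delta_n$ converge to $\varrho=\MA(\sigma)-\pi^2dq$, which is a function of $\sigma$. We let $L\to\infty$. Since $F$ and the points $p^i$ are arbitrary, we get $\int\phi u\,d\varrho=\int\phi\,dq$ almost surely. Thus $u\,d\varrho=dq$ on $\Delta^\circ\setminus S$. Now \eqref{pinch} gives $u\ge C_K^{-1}$ on $K$, and $\varrho=dq/u$. Lemma \ref{smooth} completes the proof.
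\end{proof}

This proves Theorem \ref{thm1}(c).

\section{Conical points and the proof of Theorem \ref{thm1}}\label{sec6}

\subsection{A positive flux forces a conical point}

The system \eqref{PDE} is a fourth order equation of the same type as the affine maximal surface equation \cite{TW}. In two dimensions it becomes linear if we take $u$ and its conjugate as independent variables.

\begin{proposition}\label{cone}
If $(\sigma,u)\in\mathcal F$, then $\partial\sigma(s^j)$ has positive area for every $j$.
\end{proposition}

\begin{proof}
We move $s^j$ to the origin and write $\theta=\theta_j$. Suppose that the convex set $\partial\sigma(0)$ has area zero, so that it lies on a line. After a rotation and the subtraction of a linear function, we have $\partial_2\sigma(q)\to0$ as $q\to0$. Then the partial Legendre transform
\[ x=q_1,\qquad y=\partial_2\sigma(q) \]
is continuous and injective near $0$. Hence it is a homeomorphism between neighborhoods of the origin, and it is a diffeomorphism away from the origin. With
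\[ \mathcal K=\det D^2\sigma=\pi^2+1/u \]
one checks that $A\nabla f\cdot\nabla f\,dq=(f_x^2+\mathcal Kf_y^2)\,dx\,dy$ for every $f$. Therefore, on a punctured disk in the $(x,y)$ plane, $u$ is a bounded positive solution of
\begin{equation}\label{xy}
u_{xx}+(\mathcal Ku_y)_y=0,
\end{equation}
and the closed form $d\varphi=u_x\,dy-\mathcal Ku_y\,dx$ has period $\theta$ around the origin.

\medskip
\emph{Step 1: $u\to0$ at the origin.} Let $\chi_\epsilon$ be a logarithmic cutoff that vanishes near the origin, equals $1$ outside the disk of radius $\epsilon$, and has Dirichlet integral $o(1)$. For $b>0$ the equation \eqref{xy} is uniformly elliptic where $u>b$. We test it with $(u-b)_+$ times the squares of $\chi_\epsilon$ and of a fixed outer cutoff. This shows that $(u-b)_+$ has a finite Dirichlet integral near the origin.

Suppose that $\liminf u<b<b'<\limsup u$ at the origin. By the maximum principle, every small circle around the origin then contains a point with $u<b$ and a point with $u>b'$. This makes the Dirichlet integral of $(u-b)_+$ infinite. So $u$ has a limit.

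If the limit is positive, then \eqref{xy} is uniformly elliptic and $u$ has a finite Dirichlet integral. Then
\[ \theta=\int\big(u_x\partial_x\chi_\epsilon+\mathcal Ku_y\partial_y\chi_\epsilon\big)\,dx\,dy\to0, \]
which contradicts $\theta>0$.

\medskip
\emph{Step 2: $(u,\varphi)$ are coordinates.} Take $t_0>0$ smaller than the minimum of $u$ on the boundary of a small disk. Let $\Omega$ be the part of the punctured disk where $u<t_0$. We give $\Omega$ the conformal structure with Hodge star
\[ *df=\mathcal K^{-1/2}(f_x\,dy-\mathcal Kf_y\,dx). \]
Put $\Psi(t)=\int_0^t(\pi^2+1/r)^{1/2}dr$. Then $*d\Psi(u)=d\varphi$, so that
\[ \exp\big(2\pi(\Psi(u)+i\varphi)/\theta\big) \]
is single-valued and holomorphic on $\Omega$. By Step 1 it is a proper map onto the annulus with radii $1$ and $e^{2\pi\Psi(t_0)/\theta}$. Its degree is $\theta^{-1}\int d\varphi$ over a regular level set of $u$, and this equals $1$. So the map is conformal, and $(u,\varphi)\in(0,t_0)\times\mathbb R/\theta\mathbb Z$ are global coordinates on $\Omega$.

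\medskip
\emph{Step 3: a uniqueness argument.} We have $\sqrt{\mathcal K}*dx=dy$, $\sqrt{\mathcal K}*du=d\varphi$ and $\sqrt{\mathcal K}*d\varphi=-\mathcal K\,du$. In the new coordinates this gives the linear system
\[ x_u=y_\varphi,\qquad y_u=-\Big(\pi^2+\frac1u\Big)x_\varphi . \]
Both $x$ and $y$ tend to zero as $u\to0$, uniformly in $\varphi$. Let $X(u)$ and $Y(u)$ be their Fourier coefficients at a frequency $\nu\in\frac{2\pi}\theta\mathbb Z$. Then
\[ X'=i\nu Y,\qquad Y'=-i\nu(\pi^2+1/u)X,\qquad X(0+)=Y(0+)=0 . \]
Put $Y^*(t)=\sup_{u\le t}|Y(u)|$. We get $|X(u)|\le|\nu|\,u\,Y^*(u)$, and then
\[ Y^*(t)\le\nu^2\big(\tfrac12\pi^2t^2+t\big)\,Y^*(t). \]
So $X=Y=0$ for small $u$, and therefore on all of $(0,t_0)$. This holds for every $\nu$. Hence $x\equiv0$ on the open set $\Omega$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(a) and (b)}

The class $\mathcal F$ is compact by Lemmas \ref{compact} and \ref{smooth}. We show that the area of $\partial\sigma(s^j)$ is a continuous function on $\mathcal F$.

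Fix a small $r>0$. On the circle $|q-s^j|=r$ we have $u\ge c$, uniformly on $\mathcal F$. Convex functions are subsolutions of $\operatorname{tr}(AD^2u)=0$. We compare $u$ with $c(|q-s^j|-\epsilon)/r$ on the annulus $\epsilon<|q-s^j|<r$ and let $\epsilon\to0$. This gives $u(q)\ge c|q-s^j|/r$. Then by \eqref{PDE},
\[ \MA(\sigma)\big(\{0<|q-s^j|<\delta\}\big)\le C\delta,\qquad \delta<r, \]
uniformly on $\mathcal F$. Together with the weak continuity of $\MA$, this shows that the mass of $\MA(\sigma)$ at $s^j$ is continuous on $\mathcal F$.

The mass is positive by Proposition \ref{cone}. By compactness it is at least $2c$ on $\mathcal F$, for some $c>0$. In view of Proposition \ref{limit}, this proves part (b).

Finally, let $U$ be the open disk of radius $\delta$ around $s^j$, intersected with $\Delta^\circ$. Every subsequential limit in law of $\sum_na_n\delta_n$ almost surely gives mass at least $2c$ to $U$. The mass of an open set is lower semicontinuous under vague convergence. So part (a) follows from the portmanteau theorem. \qed

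\end{document}
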